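\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\def\r{{\mathbb R}}
\def\e{{\mathbb E}}
\def\p{{\mathbb P}}
\def\q{{\mathbb Q}}
\def\T{{\mathbb T}}
\def\M{{\mathbb M}}
\def\F{{\mathcal F}}
\def\N{{\mathcal N}}
\def\hS{\widehat S}
\def\hR{\widehat R}
\def\hp{\widehat p}
\def\uS{\underline S}
\def\uhS{\underline{\widehat S}}
\def\uV{\underline V}
\def\eps{\varepsilon}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.} }

\begin{document}

\centerline{\Large\bf A test without monotonicity for the minimal position,}
\medskip
\centerline{\Large\bf and the almost sure Seneta--Heyde norming,}
\medskip
\centerline{\Large\bf in a branching random walk}
\bigskip\bigskip

{\leftskip=1.5truecm \rightskip=1.5truecm \small
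\noindent{\slshape\bfseries Summary.} Let $\M_n$ be the minimum of a branching random walk in the boundary case, with finite variance. We prove that for an arbitrary sequence $(g_n)$, on survival, $\M_n\le g_n$ infinitely often if and only if $\sum n^{-3/2}e^{g_n}=\infty$. This holds under an $L\log^2L$ condition, which we show to be necessary. Hu's integral test is the case where $\frac12\log n-g_n$ increases to infinity. We also prove the conjecture of A\"{\i}d\'ekon and Shi on the lower limit of the additive martingale. Both results extend to spines attracted to any strictly stable law charging both half-lines. When that law has negative jumps, the Seneta--Heyde convergence holds almost surely.
\par}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

We consider a branching random walk $\{V(u),u\in\T\}$ on $\r$, issued from one particle at the origin. In each generation every particle is replaced by its children. Their displacements form an independent copy of a fixed point process, which may be empty or infinite. We write $|u|$ for the generation of $u$, and $\p^*$ for the probability conditioned on survival. Our standing assumption is
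\begin{equation}\label{hyp}
\e\Big[\sum_{|u|=1}1\Big]\in(1,\infty],\qquad \e\Big[\sum_{|u|=1}e^{-V(u)}\Big]=1 .
\end{equation}
The minimal position, the additive martingale and the derivative martingale are
$$\M_n:=\min_{|u|=n}V(u),\qquad W_n:=\sum_{|u|=n}e^{-V(u)},\qquad D_n:=\sum_{|u|=n}V(u)e^{-V(u)},$$
with $\min\emptyset:=\infty$. Put $\eta:=W_1$ and $\widetilde\eta:=\sum_{|u|=1}V(u)^+e^{-V(u)}$. Most of the literature treats the boundary case with finite variance,
\begin{equation}\label{var}
\e\Big[\sum_{|u|=1}V(u)e^{-V(u)}\Big]=0,\qquad \sigma^2:=\e\Big[\sum_{|u|=1}V(u)^2e^{-V(u)}\Big]<\infty,
\end{equation}
under the condition
\begin{equation}\label{llog}
\e\big[\eta(\log_+\eta)^2\big]<\infty .
\end{equation}
It is customary to assume also that $\e[\widetilde\eta\log_+\widetilde\eta]<\infty$, but this follows from \eqref{var} and \eqref{llog}; see Section \ref{s:fv}. Under \eqref{var}, $D_n$ converges a.s.\ to some $D_\infty\ge0$ (Biggins and Kyprianou \cite{BK}). This limit is $\p^*$-a.s.\ positive if \eqref{llog} holds (A\"{\i}d\'ekon \cite{A}), and a.s.\ zero otherwise (Chen \cite{Chen}).

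The typical size of $\M_n$ is $\frac32\log n$ (\cite{ABR,HS,A}), but its lower limits are of size $\frac12\log n$ (Hu and Shi \cite{HS}). Answering a question of A\"{\i}d\'ekon and Shi \cite{AS}, Hu described them as follows.

\medskip
\noindent{\bf Theorem (Hu \cite{Hu}).} {\it Assume \eqref{var} and \eqref{llog}, and let $f\uparrow\infty$. Then $\p^*(\M_n<\frac12\log n-f(n)\mbox{ i.o.})$ is $0$ or $1$ according as $\int^\infty t^{-1}e^{-f(t)}dt$ converges or diverges.}
\medskip

Liu and Zhang \cite{LZ} obtained the analogous test, again for monotone $f$, for a class of spectrally positive stable spines. For the upper limits of $\M_n$, see \cite{Hu2}. Our first result removes all regularity assumptions on the sequence, and shows that the moment condition cannot be weakened.

\begin{theorem}\label{t:fv} Assume \eqref{var}.

{\rm(i)} If \eqref{llog} holds, then for every sequence $(g_n)$ in $[-\infty,\infty)$,
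$$\p^*\big(\M_n\le g_n\mbox{ i.o.}\big)=\begin{cases}0\\1\end{cases}\quad\Longleftrightarrow\quad\sum_{n\ge1}\frac{e^{g_n}}{n^{3/2}}\ \begin{cases}<\infty\\=\infty.\end{cases}$$

{\rm(ii)} If \eqref{llog} fails, then there is $f\uparrow\infty$ such that $\sum_n n^{-1}e^{-f(n)}=\infty$ and yet, a.s., $\M_n>\frac12\log n-f(n)$ for all large $n$.
\end{theorem}

Since $g_n=-\infty$ is allowed, (i) covers every subsequence of times. For any $n_1<n_2<\cdots$ it gives
$$\liminf_{k\to\infty}\frac{\M_{n_k}-\frac32\log n_k+\log k}{\log\log k}=-1,\qquad\p^*\mbox{-a.s.}$$
The gap between the constants $\frac32$ and $\frac12$ thus measures only the number of generations observed.

A\"{\i}d\'ekon and Shi \cite{AS} showed that $\sqrt n\,W_n\to\sqrt{2/(\pi\sigma^2)}\,D_\infty$ in probability, but not almost surely; see \cite{BM1} for another proof. They conjectured that the right-hand side is the almost sure lower limit. Hu \cite{Hu} proved this when $\eta$ has a moment of order $1+\eps$ and the spine has a moment of order $2+\eps$. We prove the full conjecture.

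\begin{theorem}\label{t:conj} Under \eqref{var} alone, $\liminf_{n\to\infty}\sqrt n\,W_n=\sqrt{2/(\pi\sigma^2)}\,D_\infty$, $\p^*$-a.s.
\end{theorem}

Our proofs do not need a finite variance. Define a real random variable $\Delta$ and a point process $\Xi$ (the step of the spine and the displacements of its siblings) by
\begin{equation}\label{step}
\e[F(\Delta,\Xi)]=\e\Big[\sum_{|u|=1}e^{-V(u)}F\Big(V(u),\sum_{|v|=1,\,v\ne u}\delta_{V(v)}\Big)\Big],\qquad F\ge0.
\end{equation}
Let $S$ be the random walk with steps distributed as $\Delta$, and $\uS_n:=\min_{0\le i\le n}S_i$. We assume that for some $a_n>0$,
\begin{equation}\label{stable}
S_n/a_n\mbox{ converges in law to a stable variable $X$, with }\rho:=\p(X>0)\in(0,1).
\end{equation}
Let $\gamma\in(0,2]$ be the index of $X$. Set
$$p_n:=\p(\uS_n\ge0),\qquad b_n:=\frac1{na_n},$$
with $a_0=b_0=1$. Let $R$ be the renewal function of the strict descending ladder heights:
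$$R(x):=\sum_{i\ge0}\pi_i(x),\qquad \pi_0(x):=1,\qquad \pi_i(x):=\p(-x\le S_i<\uS_{i-1}),$$
for $x\ge0$, and $R(x):=0$ for $x<0$. Define $\hR$ and $\hp_n$ in the same way from $\hS:=-S$. Condition \eqref{llog} is replaced by
\begin{equation}\label{mom}
\e\big[\hR(\ell)\,R(\ell+\Delta^+)\big]<\infty,\qquad\mbox{where }\ \ell:=\log_+\int R(x^+)e^{-x}\,\Xi(dx),
\end{equation}
and $D_\infty$ is replaced by the a.s.\ limit $Z:=\lim_n\sum_{|u|=n}R(V(u))e^{-V(u)}$.

\begin{theorem}\label{t:min} Assume \eqref{stable} and \eqref{mom}. For every sequence $(g_n)$ in $[-\infty,\infty)$,
$$\p^*\big(\M_n\le g_n\mbox{ i.o.}\big)=\begin{cases}0\\1\end{cases}\quad\Longleftrightarrow\quad\sum_{n\ge1}b_ne^{g_n}\ \begin{cases}<\infty\\=\infty.\end{cases}$$
\end{theorem}

\begin{theorem}\label{t:W} Assume \eqref{stable} and \eqref{mom}.

{\rm(i)} $\p^*$-a.s., $\liminf_{n\to\infty}W_n/p_n=Z\in(0,\infty)$.

{\rm(ii)} For every nondecreasing $f\ge1$, $\p^*$-a.s.,
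$$\limsup_{n\to\infty}\frac{|W_n/p_n-Z|}{f(n)}=\begin{cases}0\\\infty\end{cases}\quad\Longleftrightarrow\quad\sum_{n\ge1}\frac{b_n}{p_nf(n)}\ \begin{cases}<\infty\\=\infty.\end{cases}$$
\end{theorem}

Part (ii) contains the tests for $W_n$ in \cite{Hu,LZ}, where $b_n/p_n\asymp1/n$. It also allows $f\equiv1$, so that \emph{$W_n/p_n\to Z$ almost surely if and only if $\sum b_n/p_n<\infty$}. This series converges whenever $\gamma(1-\rho)<1$, that is, whenever the L\'evy measure of $X$ charges $(-\infty,0)$. For stable spines, convergence in probability was studied by He, Liu and Zhang \cite{HLZ} and by Boutaud and Maillard \cite{BM2}.

When $R(x)=O(x^{\gamma(1-\rho)})$ and $\hR(x)=O(x^{\gamma\rho})$, the $L\log L$ condition of \cite{BM2} implies \eqref{mom}; this covers the setting of \cite{LZ}. Unlike that condition, \eqref{mom} leaves the spine's own weight out of the logarithm, which matters when there are negative jumps. For instance, following Mallein \cite{Mal}, let the first generation be a Poisson process of intensity $e^x\nu(dx)$, with $\nu$ a symmetric stable law. Then $\Delta$ has law $\nu$, the variable $\ell$ is independent of $\Delta$, and $\e[e^\ell]<\infty$. So \eqref{mom} holds.

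Two points remain open. We do not prove that \eqref{mom} is necessary when $\sigma^2=\infty$, and we do not remove the monotonicity of $f$ in Theorem \ref{t:W}(ii).

The divergence part of Theorem \ref{t:min} is proved without second moments or a zero--one law. We rank by height the particles lying below $(g_n)$. At most $L$ of them have rank at most $L$, and their expected number dominates the series as soon as finitely many visits have positive probability. The idea of viewing the tree backwards from a lowest particle is borrowed from A\"{\i}d\'ekon \cite{A} and Madaule \cite{Mad}. For $W_n$, we condition on earlier generations along a subsequence, as in \cite{Hu}. We then treat small families in $L^2$ and large families in $L^1$, as in classical proofs of the Kesten--Stigum theorem \cite{AH}.

Section \ref{s:2} collects the preliminaries. Theorems \ref{t:min} and \ref{t:fv} are proved in Section \ref{s:3}, and Theorems \ref{t:W} and \ref{t:conj} in Section \ref{s:4}. The letters $c,C$ denote positive constants which may change from line to line.

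\section{Preliminaries}\label{s:2}

From now on \eqref{stable} is in force. In particular $S$ oscillates.

\subsection{Many-to-one formula and truncated martingales}

For $|u|=n$, let $u_0,\dots,u_n=u$ be its ancestors, $\overleftarrow u$ its parent, and $\uV(u):=\min_{i\le n}V(u_i)$. Let $(\F_n)$ be the natural filtration. Under $\p_x$, both $V$ and $S$ start from $x$.

Let $(\Delta_i,\Xi_i,\ell_i)_{i\ge1}$ be i.i.d.\ copies of $(\Delta,\Xi,\ell)$, the $\Delta_i$ being the steps of $S$. Under $\q_n$ we build a tree as follows. A line of descent $\xi_0,\dots,\xi_n$ has positions $S_0,\dots,S_n$. The siblings of $\xi_i$ are at $S_{i-1}+d$, $d\in\Xi_i$. Each sibling, and $\xi_n$ itself, starts an independent ordinary branching random walk. By Lyons \cite{Ly} and the branching property, for any $F\ge0$ depending on the whole unlabelled tree with its positions and on a distinguished particle,
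\begin{equation}\label{many}
\e\Big[\sum_{|u|=n}F(\T,u)\Big]=\e_{\q_n}\big[e^{S_n}F(\T,\xi_n)\big].
\end{equation}
For a starting point $x$, the factor $e^{S_n}$ becomes $e^{S_n-x}$.

The function $R$ is nondecreasing, $R(0)=1$, and for $x,y\ge0$ (see e.g.\ \cite{AGKV,Feller}),
\begin{equation}\label{R}
R(x+y)\le R(x)+R(y),\qquad R(x)\le C(1+x),\qquad \e[R(x+\Delta)]=R(x).
\end{equation}
The same holds for $\hR$, with $-\Delta$ in place of $\Delta$. For $\alpha\ge0$, let
$$w(u):=R(\alpha+V(u))e^{-V(u)}1_{(\uV(u)\ge-\alpha)},$$
$$D_n^{(\alpha)}:=\sum_{|u|=n}w(u),\qquad W_n^{(\alpha)}:=\sum_{|u|=n}e^{-V(u)}1_{(\uV(u)\ge-\alpha)}.$$
As in \cite{BK,AS}, $D^{(\alpha)}$ is a nonnegative martingale of mean $R(\alpha)$, with limit $D^{(\alpha)}_\infty$, and $W^{(\alpha)}$ is a supermartingale. The maximal inequality for $W$ gives
\begin{equation}\label{inf}
\p\big(\exists u\in\T:\ V(u)\le-x\big)\le e^{-x},\qquad x\in\r.
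\end{equation}
Since $\e[W_n^{(\alpha)}]=\p(\uS_n\ge-\alpha)\to0$, it follows that $W_n\to0$ a.s. Hence a.s.\ every half-line $(-\infty,x]$ contains finitely many particles of $\T$. As $0\le R(\alpha+x)-R(x)\le R(\alpha)$, the limit $Z$ exists, and
\begin{equation}\label{Z}
Z=D_\infty^{(\alpha)}\ \mbox{ on }\{\inf_\T V\ge-\alpha\},\qquad Z=\sup_\alpha D^{(\alpha)}_\infty .
\end{equation}

\subsection{Estimates on the random walk}

All statements of Fact \ref{f:rw} and Lemma \ref{l:rw} apply to $\hS$ as well, after exchanging $(R,p_n,\rho)$ with $(\hR,\hp_n,1-\rho)$.

\begin{fact}\label{f:rw}
{\rm(a)} $(a_n)$ is regularly varying of index $1/\gamma$, and $\e[|\Delta|^s]<\infty$ for $0<s<\gamma$. We have $\sup_y\p(S_n\in[y,y+1])\le C/a_n$. There is $K\ge1$ such that for every $L$, $\p(S_n\in[y,y+K])\ge c(L)/a_n$ for large $n$ and $|y|\le La_n$.

{\rm(b)} $(p_n)$ is regularly varying of index $\rho-1$, and $p_n\hp_n\asymp1/n$. Moreover $\p_x(\uS_n\ge0)\le CR(x)p_n$ for all $x,n\ge0$.

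{\rm(c)} $R(La_n)\asymp1/p_n$ for each fixed $L>0$. For each $x\ge0$,
$$\lim_{\delta\to0}\limsup_{n\to\infty}\e_x\big[R(S_n);\ \uS_n\ge0,\ S_n\notin[\delta a_n,a_n/\delta]\big]=0.$$

{\rm(d)} The measures $\mu_n:=\p(\uS_n\ge0,S_n\in\cdot)$ satisfy $n\mu_n=\sum_{i=0}^{n-1}\mu_i*\p(S_{n-i}\ge0,S_{n-i}\in\cdot)$.
\end{fact}

Part (a) consists of the standard theory of domains of attraction and the local limit theorems of Gnedenko and Stone \cite[Sections 8.3--8.4]{BGT}; the density of $X$ is everywhere positive. For (b), see \cite[Section 8.9]{BGT} and \cite[Lemma 2.1]{AGKV}. For (c), see Section 3 and Theorem 1.1 of Caravenna and Chaumont \cite{CC}. Part (d) is the derivative of the Spitzer--Baxter identity \cite[Section XVIII.3]{Feller}.

We note that $(b_n)$ is regularly varying of index $-1-1/\gamma$, that $b_n\asymp p_n\hp_n/a_n$, and that $R(x)=x^{\gamma(1-\rho)+o(1)}$ as $x\to\infty$. Estimates of the following kind are well known (\cite{AS,Doney}); we give short proofs.

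\begin{lemma}\label{l:rw} Let $x,z\ge0$, $y\in\r$, and let $n=r+s+t$ with integers $r,s,t\ge0$. Then
\begin{gather}
\p_x\Big(\uS_r\ge0,\ \min_{r+s\le i\le n}S_i\ge S_n-z,\ S_n\in[y,y+1]\Big)\le CR(x)\hR(z)\frac{p_r\hp_t}{a_s},\label{three}\\
\p_x(\uS_n\ge0,\ S_n\le z)\le CR(x)\min\Big\{(1+z)^2b_n,\ (1+z)\frac{p_n}{a_n}\Big\},\label{low}\\
\sum_{i\ge0}\p_x(\uS_i\ge0,\ S_i\le z)\le CR(x)\hR(z).\label{green}
\end{gather}
As $n\to\infty$,
\begin{equation}\label{unif}
\p_x(\uS_n\ge0)\sim R(x)p_n\quad\mbox{uniformly in }0\le x\le n^{1/4}.
\end{equation}
Finally, for $\delta\in(0,1)$, large $n$ and $x\in[\delta a_n,a_n/\delta]$,
\begin{equation}\label{local}
\p(\uS_n\ge0,\ S_n\in[x,x+K])\ge c(\delta)\,p_n/a_n .
\end{equation}
\end{lemma}

\pf{Lemma \ref{l:rw}} In \eqref{three}, the first condition involves only the first $r$ steps. The second involves only the last $t$ steps, and by time reversal it has probability $\p(\uhS_t\ge-z)$. Given these steps, the third condition confines the sum of the other $s$ steps to an interval of length one. Apply Fact \ref{f:rw}(a),(b). To get \eqref{low}, cover $[0,z]$ by unit intervals and use \eqref{three}, first with $r=s=\lfloor n/3\rfloor$, then with $r=\lfloor n/2\rfloor$, $t=0$ and $0$ in place of $z$.

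Splitting the path at its first minimum bounds the sum in \eqref{green} by $R(x)\sum_i\mu_i([0,z])$. By duality the last sum is the weak ascending ladder renewal function, a constant multiple of $\hR(z)$.

The same splitting gives $\p_x(\uS_n\ge0)=\sum_{i\le n}\pi_i(x)p_{n-i}$. By \eqref{three} with $z=0$, we have $\pi_i(x)\le CR(x)(1+x)b_i$. Hence for $\eps\in(0,1)$,
$$\sum_{i>\eps n}\pi_i(x)\le C_\eps R(x)\frac{1+x}{a_n},\qquad \sum_{\eps n<i\le n}\pi_i(x)p_{n-i}\le C_\eps R(x)p_n\frac{1+x}{a_n}.$$
For $i\le\eps n$ we have $p_n\le p_{n-i}\le p_{\lfloor(1-\eps)n\rfloor}$. Since $n^{1/4}=o(a_n)$, letting $n\to\infty$ and then $\eps\to0$ yields \eqref{unif}.

By \eqref{R}, $\mu_i((\delta a_n,\infty))\le1/R(\delta a_n)\le C_\delta p_n$ for every $i$. Choose $\eps\in(0,\frac12)$ such that $p_{\lfloor\eps n\rfloor}\ge(C_\delta+1)p_n$ for large $n$. Then $\mu_i([0,\delta a_n])\ge p_n$ for all $i\le\eps n$. Keeping only these terms in Fact \ref{f:rw}(d) and using Fact \ref{f:rw}(a), we get $n\mu_n([x,x+K])\ge\eps n\,p_n\,c/a_n$. This is \eqref{local}. $\Box$

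\subsection{Consequences of the integrability condition}

\begin{lemma}\label{l:sum} Under \eqref{mom}, for every $\alpha\ge0$,
\begin{gather}
\sum_{i\ge1}\e_\alpha\big[R(S_i);\ \uS_i\ge0,\ \{S_{i-1}\wedge S_i\le\log^2i\}\cup\{\ell_i>S_{i-1}/2\}\big]<\infty,\label{fwd}\\
\sum_{i\ge1}\e\big[\hR(\hS_i);\ \uhS_i\ge0,\ \{\hS_i\le\log^2i\}\cup\{\ell_i>\hS_i/2\}\big]<\infty.\label{bwd}
\end{gather}
\end{lemma}

\pf{Lemma \ref{l:sum}} By \eqref{R} and \eqref{low}, the events involving $\log^2i$ contribute $O(b_i\log^6(i+1))$, which is summable. If $\ell_i>S_{i-1}/2$, then $S_{i-1}\le2\ell_i$ and $S_i\le2\ell_i+\Delta_i^+$. If $\ell_i>\hS_i/2$, then $\hS_i\le2\ell_i$ and $\hS_{i-1}\le2\ell_i+\Delta_i^+$. Now $(\Delta_i,\ell_i)$ is independent of the first $i-1$ steps. So \eqref{green} and its dual bound the remaining part of each series by $C_\alpha\e[\hR(2\ell)R(2\ell+\Delta^+)]$. This is finite by \eqref{mom} and subadditivity. $\Box$

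\medskip
Fix $\alpha\ge0$ and let $\zeta(v):=\sum_{\overleftarrow u=v}w(u)$. Call $v$ \emph{large} if $\zeta(v)>(1+|v|)^{-3}$, and \emph{small} otherwise.

\begin{lemma}\label{l:large} Under \eqref{mom}, $\e[\sum_{v\ {\rm large}}\zeta(v)]<\infty$. Moreover $Z>0$, $\p^*$-a.s.
\end{lemma}

\pf{Lemma \ref{l:large}} By \eqref{many}, generation $i-1$ contributes
$$\e_{\q_i}\big[R(S_i');\ \uS_i\ge-\alpha,\ \zeta(\xi_{i-1})>i^{-3}\big]\le R(\alpha),\qquad\mbox{where }S':=\alpha+S.$$
Since $R(x+d)\le2R(x)R(d^+)$ for $x\ge0$, we have on $\{\uS_i\ge-\alpha\}$
$$\zeta(\xi_{i-1})\le e^\alpha\big(R(S'_i)e^{-S'_i}+2R(S'_{i-1})e^{\ell_i-S'_{i-1}}\big).$$
For large $i$, this is at most $i^{-3}$ outside the event appearing in \eqref{fwd}. The first claim follows.

Next, write $D^{(\alpha)}_{i+1}-D_i^{(\alpha)}=\sum_{|v|=i}(\zeta(v)-\e[\zeta(v)|\F_i])$, and split $\zeta(v)$ according as $v$ is small or large. The terms are independent given $\F_i$. So the small part is a martingale difference of variance at most $R(\alpha)(1+i)^{-3}$, while the large parts have summable $L^1$ norms. Thus $D^{(\alpha)}$ converges in $L^1$, and $\p(Z=0)<1$.

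For $|u|=1$, let $Z_u$ be the analogue of $Z$ for the subtree of $u$, seen from $u$. Then $Z\ge e^{-V(u)}Z_u$, because $R(V(u)+\cdot)-R$ is bounded and the additive martingale tends to $0$. Hence $\p(Z=0)\le\varphi(\p(Z=0))$, where $\varphi$ is the offspring generating function. It follows that $\p(Z=0)$ is the extinction probability. $\Box$

\section{Proofs of Theorems \ref{t:min} and \ref{t:fv}}\label{s:3}

\subsection{Proof of the convergence part in Theorem \ref{t:min}}

This part does not use \eqref{mom}. For bounds of the following type, see \cite[Section 3]{A} in the finite variance case, and \cite[Section 4]{LZ}.

\begin{lemma}\label{l:one} There is $C$ such that for all $\alpha\ge0$, $x\ge-\alpha$, $g\in\r$ and $n\ge1$,
$$\p_x\big(\exists\,|u|=n:\ V(u)\le g,\ \uV(u)\ge-\alpha\big)\le CR(\alpha+x)e^{g-x}b_n .$$
\end{lemma}

\pf{Lemma \ref{l:one}} Let $m:=\lfloor n/2\rfloor$. Given such a particle $u$, let $v=u_j$ be a lowest one among $u_m,\dots,u_n$. Let $k\ge0$ be the integer with $V(v)\in(g-k-1,g-k]$.

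Fix $j$ and $k$. Consider the particles $v$ of generation $j$ with $\uV(v)\ge-\alpha$, $V(v)=\min_{m\le i\le j}V(v_i)$ and $V(v)\in(g-k-1,g-k]$. By \eqref{many} and \eqref{three} (with $r=\lfloor m/2\rfloor$, $t=j-m$, $z=0$), their expected number is at most
$$CR(\alpha+x)\,e^{g-k-x}\,b_n\,\hp_{j-m}/\hp_n .$$
Such a $v$ must also have a descendant in generation $n$ lying below $V(v)+k+1$, along a path which never goes below $V(v)$. By \eqref{many} and \eqref{low}, the conditional probability of this is at most $\min\{1,Ce^k(1+k)^2b_{n-j}\}$. Splitting the sum at $k=\log_+(1/b_t)$ shows that
$$\sum_{k\ge0}\min\{e^{-k},C(1+k)^2b_t\}\le Cb_t\log^3(t+2),\qquad t\ge0.$$
It therefore suffices to bound, uniformly in $n$,
$$\sum_{j=m}^n\frac{\hp_{j-m}}{\hp_n}\,b_{n-j}\log^3(n-j+2).$$
The terms with $j-m\ge n/4$ add up to at most $C\sum_tb_t\log^3(t+2)<\infty$. For the others, $n-j\ge n/4$. Since $\sum_{i\le n}\hp_i\le Cn\hp_n$, they add up to at most $C\log^3(n+2)/a_n$. $\Box$

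\pf{the convergence part in Theorem \ref{t:min}} Suppose that $\sum b_ne^{g_n}<\infty$. By Lemma \ref{l:one} and the Borel--Cantelli lemma, a.s.\ on $\{\inf_\T V\ge-\alpha\}$, we have $\M_n>g_n$ for all large $n$. Let $\alpha\to\infty$ and use \eqref{inf}. $\Box$

\subsection{Proof of the divergence part in Theorem \ref{t:min}}

We first describe the tree as seen from the tip of the spine. Recall that $\hS_i=-(\Delta_1+\dots+\Delta_i)$. Start independent branching random walks from $0$ and from each of the points $\hS_i+d$, where $1\le i\le t$ and $d\in\Xi_i$. Let $\N_t$ be the number of their particles, in all generations, which lie in $(-\infty,0]$, plus the number of $i\in[1,t]$ with $\hS_i\le0$. Then $\N_t$ increases to a limit $\N_\infty$.

\begin{lemma}\label{l:back} Assume \eqref{mom}. For every $\eps>0$ there is an integer $L$ such that $\p(\uhS_t\ge0,\ \N_t>L)\le\eps\hp_t$ for all large $t$.
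\end{lemma}

\pf{Lemma \ref{l:back}} Let $\widehat\q$ be the probability under which, for each $t$, the sequence $(\Delta_i,\Xi_i)_{i\le t}$ has density $\hR(\hS_t)1_{(\uhS_t\ge0)}$ with respect to $\p$. The conditional law of the attached branching random walks is unchanged.

By \eqref{bwd}, $\widehat\q$-a.s., $\hS_i>\log^2i$ and $\ell_i\le\hS_i/2$ for all large $i$. Hence
$$\sum_{i\ge1}\sum_{d\in\Xi_i}e^{-(\hS_i+d)}\le\sum_{i\ge1}e^{\ell_i-\hS_i}<\infty,\qquad\widehat\q\mbox{-a.s.}$$
By \eqref{inf} and the conditional Borel--Cantelli lemma, only finitely many of the attached walks visit $(-\infty,0]$. Each of them has finitely many particles there. So $\N_\infty<\infty$, $\widehat\q$-a.s. For $\delta>0$, \eqref{low} and Fact \ref{f:rw}(c) now give
\begin{align*}
\p(\uhS_t\ge0,\ \N_t>L)&\le\p(\uhS_t\ge0,\ \hS_t\le\delta a_t)+\frac{\widehat\q(\N_\infty>L)}{\hR(\delta a_t)}\\
&\le\big(C\delta+C/a_t+C_\delta\,\widehat\q(\N_\infty>L)\big)\,\hp_t .
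\end{align*}
Choose $\delta$ small, and then $L$ large. $\Box$

\pf{the divergence part in Theorem \ref{t:min}} We assume that $\p^*(\M_n\le g_n\mbox{ i.o.})<1$ and prove that $\sum b_ne^{g_n}<\infty$. Replacing $g_n$ by $g_n\wedge\log(1/b_n)$ preserves the assumption and does not change the nature of the series. So we may suppose that $g_n\le\log(1/b_n)$.

By Lemma \ref{l:large} and \eqref{Z}, there are $n_0$ and $\alpha$ such that the set $H:=\{u:|u|\ge n_0,\ V(u)\le g_{|u|}\}$ satisfies
$$2\kappa:=\e\big[D_\infty^{(\alpha)};\ H=\emptyset\big]>0 .$$
Below, the constants may depend on $\alpha$ and $\kappa$.

\smallskip
\emph{The first half of the spine.} Let $\Gamma(v)$ be the event that every element of $H$ is a strict descendant of $v$. It contains $\{H=\emptyset\}$, and it is determined by the tree deprived of the strict descendants of $v$. The martingale property in the subtree of $v$ gives, for $k\ge m$,
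$$\e\Big[\sum_{|v|=m}w(v)1_{\Gamma(v)}\Big]=\e\Big[\sum_{|u|=k}w(u)1_{\Gamma(u_m)}\Big]\ge\e\big[D_k^{(\alpha)};\ H=\emptyset\big].$$
Letting $k\to\infty$, we deduce from Fatou's lemma and \eqref{many} that for every $m$,
$$\e_{\q_m}\big[R(\alpha+S_m);\ \uS_m\ge-\alpha,\ \Gamma(\xi_m)\big]\ge2\kappa .$$
By Fact \ref{f:rw}(c), there is $\delta>0$ such that for large $m$, the event $\{S_m\notin[\delta a_m,a_m/\delta]\}$ contributes at most $\kappa$ to this expectation. On its complement, $R(\alpha+S_m)\le C/p_m$. Therefore, for large $m$,
\begin{equation}\label{Am}
\q_m(A_m)\ge c\,p_m,\qquad A_m:=\Gamma(\xi_m)\cap\{\uS_m\ge-\alpha,\ \delta a_m\le S_m\le a_m/\delta\}.
\end{equation}

\emph{The second half of the spine.} Let $n$ be large with $g_n\ge0$, so that $g_n=o(a_n)$. Put $m:=\lfloor n/2\rfloor$ and $t:=n-m$. Under $\q_n$, consider the subtree rooted at $\xi_m$, with positions measured from $V(\xi_n)$. It is independent of $(A_m,S_m,\uS_m)$, and $\q_n(A_m)=\q_m(A_m)$. This subtree is a copy of the configuration of Lemma \ref{l:back}. Accordingly we now write $\hS_i:=S_{n-i}-S_n$, and $\N_t$ is the number of particles $u$ in the subtree with $V(u)\le V(\xi_n)$. Define
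$$B_n:=\{\uhS_t\ge0,\ g_n-K\le S_n\le g_n\}=\{\uhS_t\ge0,\ S_m-g_n\le\hS_t\le S_m-g_n+K\}.$$
By \eqref{Am} and the dual of \eqref{local}, there is $c_1>0$ such that
$$\q_n(A_m\cap B_n)\ge c\,p_m\hp_t/a_t\ge2c_1b_n .$$
On the other hand, given the subtree, $B_n$ confines $S_m$ to an interval of length $K$. So \eqref{three}, used with a last piece of length zero, gives
$$\q_n(A_m\cap B_n\cap\{\N_t>L\})\le C\frac{p_m}{a_m}\,\p(\uhS_t\ge0,\ \N_t>L).$$
By Lemma \ref{l:back}, we can fix $L$ so that this is at most $c_1b_n$ for large $n$. Hence, for all large $n$ with $g_n\ge0$,
\begin{equation}\label{good}
\q_n(A_m\cap B_n\cap\{\N_t\le L\})\ge c_1b_n .
\end{equation}

\emph{Counting.} Define the rank of $u\in H$ as $\#\{v\in H:V(v)\le V(u)\}$. At most $L$ elements of $H$ have rank at most $L$: among any $L+1$ elements, a highest one has rank at least $L+1$. On the event in \eqref{good}, $\xi_n$ belongs to $H$, and all of $H$ lies in the subtree of $\xi_m$. So $\xi_n$ has rank at most $L$. By \eqref{many}, for some $n_1$,
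$$L\ge\sum_n\e\big[\#\{u\in H:\ |u|=n,\ \mbox{rank of }u\le L\}\big]\ge c_1e^{-K}\sum_{n\ge n_1,\ g_n\ge0}b_ne^{g_n}.$$
The indices with $g_n<0$ contribute at most $\sum b_n<\infty$ to the series, which therefore converges. $\Box$

\subsection{Proof of Theorem \ref{t:fv}}\label{s:fv}

Under \eqref{var}, $\Delta$ is centered with variance $\sigma^2$, and $\sigma^2>0$ by \eqref{hyp}. So \eqref{stable} holds with $a_n=\sqrt n$, and $b_n=n^{-3/2}$. Moreover $R(x)\sim c_Rx$ for some $c_R>0$, and (\cite[Lemma 2.1]{AS})
\begin{equation}\label{const}
c_R\sqrt n\,p_n\to\sqrt{2/(\pi\sigma^2)} .
\end{equation}
Since $\M_n\to\infty$, we have $Z=c_RD_\infty$.

\pf{Theorem \ref{t:fv}(i)} By Theorem \ref{t:min}, it is enough to check \eqref{mom}. On $\{\eta>0\}$,
$$\log_+(\eta+\widetilde\eta)\le\log_+\eta+\log(1+\widetilde\eta/\eta)\le\log_+\eta+\sqrt{\widetilde\eta/\eta}.$$
As $\e[\widetilde\eta]\le\sigma$, \eqref{llog} gives $\e[\eta\log_+^2(\eta+\widetilde\eta)]<\infty$. By \eqref{step} and \eqref{R}, $\e[\ell^2]<\infty$. Finally $\hR(\ell)R(\ell+\Delta^+)\le C(1+\ell^2+\Delta^2)$, which proves \eqref{mom}. $\Box$

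\medskip
The Cauchy--Schwarz inequality also gives $\e[\widetilde\eta\log_+\widetilde\eta]\le\sigma\,\e[\eta\log_+^2\widetilde\eta]^{1/2}<\infty$, as announced in the introduction.

\pf{Theorem \ref{t:fv}(ii)} By Chen \cite{Chen}, $D_\infty=0$ a.s. So $D_m^{(\alpha)}\to0$ a.s.\ for every $\alpha$, by \eqref{Z}. Choose integers $k_1<k_2<\cdots$ such that
$$\p\Big(\sup_{m\ge k_i}D_m^{(i)}>2^{-i}\Big)\le2^{-i},\qquad h_i:=\sum_{2k_i\le n<2k_{i+1}}\frac1n\ \uparrow\ \infty .$$
Set $f(n):=\log h_i$ for $2k_i\le n<2k_{i+1}$. Each block contributes $1$ to $\sum n^{-1}e^{-f(n)}$, so this series diverges.

For $n$ in the $i$-th block, let $E_n$ be the event that $D^{(i)}_{\lfloor n/2\rfloor}\le2^{-i}$ and that some $u$ of generation $n$ has $V(u)\le\frac12\log n-f(n)$ and $\uV(u)\ge-i$. Applying Lemma \ref{l:one} to each particle of generation $\lfloor n/2\rfloor$ gives $\p(E_n)\le C2^{-i}/(nh_i)$. Hence $\sum_n\p(E_n)<\infty$. Almost surely, for all large $i$, we have $\sup_{m\ge k_i}D_m^{(i)}\le2^{-i}$ and $\inf_\T V\ge-i$. The Borel--Cantelli lemma concludes the proof. $\Box$

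\section{Proofs of Theorems \ref{t:W} and \ref{t:conj}}\label{s:4}

Fix $\alpha\ge0$ and $\lambda>1$, and let $n_j:=\lfloor\lambda^j\rfloor$, with $j$ large. Define
$$\phi_j(u):=e^{-V(u)}1_{(\uV(u)\ge-\alpha)}\,\p_{\alpha+V(u)}\big(\uS_{(n_j-|u|)^+}\ge0\big),\qquad\Phi^j_i:=\sum_{|u|=i}\phi_j(u).$$
Then $\Phi_i^j=\e[W_{n_j}^{(\alpha)}|\F_i]$ for $i\le n_j$, and $\Phi^j_i=W_i^{(\alpha)}$ for $i\ge n_j$. In all cases $\Phi_i^j\le W_i^{(\alpha)}$. With $Y_v:=\sum_{\overleftarrow u=v}\phi_j(u)$, we have
\begin{equation}\label{incr}
\Phi^j_{i+1}-\Phi^j_i\le\sum_{|v|=i}\big(Y_v-\e[Y_v|\F_i]\big),
\end{equation}
with equality when $i<n_j$. Given $\F_i$, the variables $Y_v$, $|v|=i$, are independent.

\begin{lemma}\label{l:key} Under \eqref{mom}, $\max_{j\le i\le n_{j-1}}\big|\Phi_i^j/p_{n_j}-D_\infty^{(\alpha)}\big|\to0$ a.s.\ as $j\to\infty$.
\end{lemma}

\pf{Lemma \ref{l:key}} We begin with $i=j$. Let $x_j:=(n_j-j)^{1/4}$. For $|u|=j$ and $w(u)>0$, the ratio $\phi_j(u)/(p_{n_j}w(u))$ is bounded, by Fact \ref{f:rw}(b). By \eqref{unif}, it tends to $1$ uniformly over the particles with $\alpha+V(u)\le x_j$.

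To handle the other particles, choose $\eps>0$ with $(1+\eps)(1-\rho)<1$. Then $\e[R(\Delta^+)^{1+\eps}]<\infty$. By \eqref{many}, subadditivity and Minkowski's inequality,
$$\e\Big[\sum_{|u|=j}w(u)1_{(\alpha+V(u)>x_j)}\Big]\le\frac{\e[R(\alpha+S_j)^{1+\eps}]}{R(x_j)^\eps}\le\frac{Cj^{1+\eps}}{R(x_j)^\eps}.$$
This is summable, since $R(x_j)$ grows exponentially in $j$. As $D_j^{(\alpha)}\to D^{(\alpha)}_\infty$, we obtain $\Phi_j^j/p_{n_j}\to D_\infty^{(\alpha)}$ a.s.

For $|v|<n_{j-1}$, Fact \ref{f:rw}(b) gives $Y_v\le Cp_{n_j}\zeta(v)$, with $C$ depending on $\lambda$. Split $Y_v$ in \eqref{incr} according as $v$ is small or large. This writes $(\Phi_i^j-\Phi^j_j)/p_{n_j}$, for $j\le i\le n_{j-1}$, as the sum of two martingales.

The first one has second moment at most
$$C\sum_{k\ge j}(1+k)^{-3}\,\e\Big[\sum_{|v|=k}\zeta(v)\Big]\le Cj^{-2}.$$
By Doob's inequality and the Borel--Cantelli lemma, the maximum of its absolute value tends to $0$ a.s. The second one is bounded in absolute value, for every $i$, by
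$$C\sum_{|v|\ge j}\Big(\zeta(v)1_{(v\ {\rm large})}+\e\big[\zeta(v)1_{(v\ {\rm large})}\,\big|\,\F_{|v|}\big]\Big).$$
This is the tail of a series whose terms do not depend on $j$ and which converges a.s., by Lemma \ref{l:large}. $\Box$

\pf{Theorem \ref{t:W}(i)} For $n_{j-2}<n\le n_{j-1}$, Lemma \ref{l:key} gives
$$W_n^{(\alpha)}\ge\Phi_n^j=(D_\infty^{(\alpha)}+o(1))\,p_{n_j}.$$
Moreover $p_{n_j}/p_n\ge p_{n_j}/p_{n_{j-2}}\to\lambda^{-2(1-\rho)}$. Letting $\lambda\downarrow1$, we see that $U:=\liminf_nW_n^{(\alpha)}/p_n$ satisfies $U\ge D_\infty^{(\alpha)}$ a.s.

Conversely, by Fatou's lemma, \eqref{unif} and dominated convergence (Fact \ref{f:rw}(b)),
$$\e[U|\F_k]\le\lim_{n\to\infty}\frac{\e[W_n^{(\alpha)}|\F_k]}{p_n}=D_k^{(\alpha)}.$$
Letting $k\to\infty$ gives $U\le D_\infty^{(\alpha)}$ a.s. This half of the argument does not use \eqref{mom}. We conclude by \eqref{Z} and Lemma \ref{l:large}, letting $\alpha\to\infty$. $\Box$

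\pf{Theorem \ref{t:conj}} If \eqref{llog} holds, then so does \eqref{mom}, by Section \ref{s:fv}. The claim then follows from Theorem \ref{t:W}(i), \eqref{const} and $Z=c_RD_\infty$. If \eqref{llog} fails, then $Z=0$ a.s.\ by \cite{Chen}, and the bound $U\le D^{(\alpha)}_\infty$ shows that both sides vanish. $\Box$

\pf{Theorem \ref{t:W}(ii)} Suppose first that the series diverges. For any $L>0$, Theorem \ref{t:min} with $g_n=-\log(Lp_nf(n))$ shows that $W_n\ge e^{-\M_n}\ge Lp_nf(n)$ infinitely often, $\p^*$-a.s. So the upper limit is infinite.

Suppose now that the series converges. Put $\tau_j:=p_{n_j}f(n_j)$ and $y_j:=-\log\tau_j$. Regular variation and the monotonicity of $f$ give
\begin{equation}\label{tau}
\sum_j\frac1{a_{n_j}\tau_j}<\infty .
\end{equation}
Hence $g_n:=\max\{y_j:n_{j-2}\le n\le n_{j+1}\}$ satisfies $\sum b_ne^{g_n}<\infty$. By the convergence part of Theorem \ref{t:min}, a.s.\ for large $j$, all particles of the generations from $n_{j-2}$ to $n_{j+1}$ lie above $y_j$. Let
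$$\mathcal A_j:=\Big\{v:\ n_{j-1}\le|v|<n_{j+1},\ \ \uV(v)\ge-\alpha,\ \min_{n_{j-2}\le i\le|v|}V(v_i)\ge y_j\Big\}.$$
Then a.s.\ for large $j$, we have $Y_v=0$ for every $v\notin\mathcal A_j$ with $n_{j-1}\le|v|<n_{j+1}$.

Fix an integer $k\ge0$. In any one generation, the expected number of $v\in\mathcal A_j$ with $V(v)-y_j\in[k,k+1)$ is at most $Ce^{y_j+k}\hR(k+1)b_{n_j}$. This follows from \eqref{many} and \eqref{three}, with $r=\lfloor n_{j-2}/2\rfloor$, $r+s=n_{j-2}$ and $z=k+1$. For such $v$, $Y_v/\tau_j$ is at most $e^{-k}$ times a copy of $\eta$ independent of $\F_{|v|}$. Since $e^k(\eta e^{-k}\wedge1)^2=\eta e^{-|k-\log\eta|}$, subadditivity gives
$$\Sigma_j:=\e\Big[\sum_{v\in\mathcal A_j}\Big(\frac{Y_v}{\tau_j}\wedge1\Big)^2\Big]\le\frac C{a_{n_j}\tau_j}\,\e\Big[\eta\sum_{k\ge0}\hR(k+1)e^{-|k-\log\eta|}\Big]\le\frac C{a_{n_j}\tau_j}\,\e\big[\eta\hR(\log_+\eta)\big].$$
By \eqref{step}, the last expectation is at most $\e[\hR(1+\ell+\Delta^-)]$. This is finite, because $\e[\hR(\ell)]<\infty$ by \eqref{mom} and $\e[\hR(\Delta^-)]\le2$ by the dual of \eqref{R}. So $\sum_j\Sigma_j<\infty$, by \eqref{tau}.

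Fix $\eps>0$. By the Borel--Cantelli lemma and Doob's inequality, a.s.\ for large $j$, no $v\in\mathcal A_j$ has $Y_v>\tau_j$, and
$$\max_{n\le n_{j+1}}\ \sum_{v\in\mathcal A_j,\ |v|<n}\Big(Y_v\wedge\tau_j-\e[Y_v\wedge\tau_j|\F_{|v|}]\Big)\le\eps\tau_j .$$
For such $j$, this sum dominates the sum of the right-hand sides of \eqref{incr} over $n_{j-1}\le i<n$. Together with Lemma \ref{l:key}, this gives for $n_j\le n\le n_{j+1}$
$$W_n^{(\alpha)}=\Phi_n^j\le\Phi^j_{n_{j-1}}+\eps\tau_j\le p_{n_j}\big(D_\infty^{(\alpha)}+o(1)+\eps f(n)\big).$$
As $f\ge1$ and $p_{n_j}/p_{n_{j+1}}\to\lambda^{1-\rho}$, we obtain
$$\limsup_{n\to\infty}\frac{W_n^{(\alpha)}/p_n-D_\infty^{(\alpha)}}{f(n)}\le(\lambda^{1-\rho}-1)D_\infty^{(\alpha)}+\eps\lambda^{1-\rho},\qquad\mbox{a.s.}$$
Let $\eps\to0$, $\lambda\downarrow1$ and $\alpha\to\infty$. Then $\limsup_n(W_n/p_n-Z)/f(n)\le0$ a.s. The lower limit is nonnegative by part (i), which completes the proof. $\Box$

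\begin{thebibliography}{99}
\small

\bibitem{ABR} Addario-Berry, L. and Reed, B. (2009). Minima in branching random walks. {\it Ann. Probab.} {\bf 37}, 1044--1079.

\bibitem{AGKV} Afanasyev, V.I., Geiger, J., Kersting, G. and Vatutin, V.A. (2005). Criticality for branching processes in random environment. {\it Ann. Probab.} {\bf 33}, 645--673.

\bibitem{A} A\"{\i}d\'ekon, E. (2013). Convergence in law of the minimum of a branching random walk. {\it Ann. Probab.} {\bf 41}, 1362--1426.

\bibitem{AS} A\"{\i}d\'ekon, E. and Shi, Z. (2014). The Seneta--Heyde scaling for the branching random walk. {\it Ann. Probab.} {\bf 42}, 959--993.

\bibitem{AH} Asmussen, S. and Hering, H. (1983). {\it Branching Processes.} Birkh\"auser, Boston.

\bibitem{BK} Biggins, J.D. and Kyprianou, A.E. (2004). Measure change in multitype branching. {\it Adv. Appl. Probab.} {\bf 36}, 544--581.

\bibitem{BGT} Bingham, N.H., Goldie, C.M. and Teugels, J.L. (1987). {\it Regular Variation.} Cambridge University Press.

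\bibitem{BM1} Boutaud, P. and Maillard, P. (2019). A revisited proof of the Seneta--Heyde norming for branching random walks under optimal assumptions. {\it Electron. J. Probab.} {\bf 24}, no.~99.

\bibitem{BM2} Boutaud, P. and Maillard, P. (2020). Seneta--Heyde norming for branching random walks with $\alpha$-stable spine. arXiv:2004.03393.

\bibitem{CC} Caravenna, F. and Chaumont, L. (2008). Invariance principles for random walks conditioned to stay positive. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 44}, 170--190.

\bibitem{Chen} Chen, X. (2015). A necessary and sufficient condition for the nontrivial limit of the derivative martingale in a branching random walk. {\it Adv. Appl. Probab.} {\bf 47}, 741--760.

\bibitem{Doney} Doney, R.A. (2012). Local behaviour of first passage probabilities. {\it Probab. Theory Related Fields} {\bf 152}, 559--588.

\bibitem{Feller} Feller, W. (1971). {\it An Introduction to Probability Theory and its Applications}, Vol.~II, 2nd ed. Wiley, New York.

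\bibitem{HLZ} He, H., Liu, J. and Zhang, M. (2016). On Seneta--Heyde scaling for a stable branching random walk. arXiv:1610.03575.

\bibitem{Hu} Hu, Y. (2015). The almost sure limits of the minimal position and the additive martingale in a branching random walk. {\it J. Theoret. Probab.} {\bf 28}, 467--487. arXiv:1211.5309.

\bibitem{Hu2} Hu, Y. (2016). How big is the minimum of a branching random walk? {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 52}, 233--260.

\bibitem{HS} Hu, Y. and Shi, Z. (2009). Minimal position and critical martingale convergence in branching random walks, and directed polymers on disordered trees. {\it Ann. Probab.} {\bf 37}, 742--789.

\bibitem{LZ} Liu, J. and Zhang, M. (2017). The minimal position of a stable branching random walk. arXiv:1712.08979.

\bibitem{Ly} Lyons, R. (1997). A simple path to Biggins' martingale convergence for branching random walk. In {\it Classical and Modern Branching Processes}, IMA Vol. Math. Appl. {\bf 84}, 217--221. Springer, New York.

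\bibitem{Mad} Madaule, T. (2016). The tail distribution of the derivative martingale and the global minimum of the branching random walk. arXiv:1606.03211.

\bibitem{Mal} Mallein, B. (2015). $N$-branching random walk with $\alpha$-stable spine. arXiv:1503.03762.

\end{thebibliography}
\end{document}
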